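# A short proof of the quenched invariance principle for random walk in a dynamic Markovian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random walk on $\mathbb Z^d$ whose transition probabilities evolve as independent stationary Markov chains, one at each site. Bandyopadhyay and Zeitouni proved a quenched invariance principle for $d>7$, assuming that the chains mix fast relative to the ellipticity constant. We give a short elementary proof that works in every dimension, for every Doeblin constant, and without uniform ellipticity. The key observation is that the separation of two walkers in the same environment is an exact martingale along suitable common regeneration times.

## 1. The theorem

Fix $d\ge1$, a finite set of steps $\Lambda\subset\mathbb Z^d$, and $R\geq 1$ with $|z|\le R$ for all $z\in\Lambda$. Let $K$ be a Markov kernel on a Polish space $S$ with stationary law $\pi$. Let $s\mapsto p_s$ be a measurable map from $S$ to the probability measures on $\Lambda$, and put $\bar p=\int p_s\,\pi(ds)$.

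The environment $\omega$ consists of independent stationary $K$-chains $(\omega_t(x))_{t\ge0}$, one for each $x\in\mathbb Z^d$. Under the *quenched* law $P^\omega$, the walk is the Markov chain with $X_0=0$ and
$$P^\omega(X_{t+1}=x+z\mid X_t=x)=p_{\omega_t(x)}(z).$$
Averaging over $\omega$ gives the *annealed* law $\mathbb P$. We extend $X$ to real times by linear interpolation. We use two conditions.

* **(D)** There is $\kappa>0$ such that $K(s,\cdot)\ge\kappa\,\pi(\cdot)$ for all $s\in S$.
* **(N)** $\pi\{s: p_s\text{ is not a point mass}\}>0$.

**Theorem.** *Assume (D). There are $v\in\mathbb R^d$ and a covariance matrix $\Sigma$ such that the following hold, with $B^n(u)=(X_{nu}-nuv)/\sqrt n$ for $u\ge0$.*

*(a) $X_n/n\to v$, $\mathbb P$-almost surely.*

*(b) Under $\mathbb P$, $B^n$ converges in law to Brownian motion with covariance $\Sigma$. The matrix $\Sigma$ is positive definite if $\operatorname{supp}\bar p$ lies in no affine hyperplane.*

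*(c) If (N) also holds, then for almost every $\omega$ the same convergence holds under $P^\omega$.*

Convergence is in the topology of locally uniform convergence. Replacing $X_{nu}$ by $X_{\lfloor nu\rfloor}$ changes $B^n$ by at most $R/\sqrt n$, so the theorem holds for that version too.

When $\Sigma\ne0$, condition (N) is necessary for the conclusion of (c), since without it the walk is a deterministic function of $\omega$.

**The theorem contains Theorems 1–3 of [BZ].** There $\Lambda=\{0,\pm e_1,\dots,\pm e_d\}$ and $p_s=s$. Their assumption (A1) is (D). Their assumption (A2) says that $p_s\ge\varepsilon q$ for $\pi$-a.e. $s$, where $\varepsilon>0$ and $q$ is a fixed step law with
$$\Big|\sum_z q(z)e^{i\ell\cdot z}\Big|<1\qquad\text{for all }\ell\in\mathbb Z^d\setminus\{0\}.$$
If $\operatorname{supp}q$ lay in an affine hyperplane, that hyperplane could be chosen with an integer normal $\ell$, and the modulus would equal $1$. So (A2) implies both (N) and the hypothesis for positive definiteness in (b). No other assumption of [BZ] is needed.

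(In [BZ] the sum is printed over $|z|=1$. The term $z=0$ must be included for $\Sigma$ to be positive definite, since otherwise the walk that never moves is allowed. The limit theorems hold under either reading: if $p_s\ge\varepsilon q$ and (N) fails, then $p_s=q$ is a fixed point mass and $X_n=nv$.)

## 2. Previous results and what is new

The model is due to Boldrighini, Minlos and Pellegrinotti [BMP], who proved a quenched central limit theorem (CLT) for $d\ge3$ and weak randomness by cluster expansion. The main later results are these.

* Bandyopadhyay and Zeitouni [BZ] proved (a) and (b) under (A1), (A2) and $\kappa+\varepsilon^2>1$. For (c) they also required $d>7$ and a dimension-dependent lower bound, larger than $6$, on $\log(1-\kappa)/\log\varepsilon$. Their proof uses local limit estimates to show that two walks eventually avoid each other.
* Dolgopyat, Keller and Liverani [DKL] proved a quenched CLT for $X_n$ in all dimensions. They allow weakly interacting chains and assume that the walk depends weakly on the environment. They use the environment seen from the particle, the Maxwell–Woodroofe martingale approximation, and estimates on close encounters of two walks.
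* Dolgopyat and Liverani [DL] removed the weak dependence assumption for independent finite chains with positive transition matrix. They use Gibbs measures and the Ruelle–Perron–Frobenius theorem, and obtain the quenched CLT by adapting the argument of [DKL].
* Bethuelsen and Völlering [BV, Corollary 1.4] obtained a non-perturbative quenched CLT for elliptic walks in more general mixing environments. They verify the hypotheses of the abstract theorem of [DKL].
* For environments that are i.i.d. in time, Rassoul-Agha and Seppäläinen [RS1] proved the quenched invariance principle in all dimensions under (N).

The quenched theorems in [DKL, DL, BV] are stated for $X_n$ rather than for the path, and all three rest on the two-walk analysis of [DKL]. For a related model on dynamical conductances, see Couillard and Scali [CS].

**What is new.** The main contribution is the proof. We give two walkers a common regeneration time whose law does not depend on their separation. A one-line identity then shows that their mean displacements up to that time do not depend on the separation either (Lemma 2(iii)). Two martingales result:

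1. The separation of the walkers is a martingale. This bounds the expected number of close encounters by $C\sqrt n$.
2. The error in a coupling with two independent walks is a martingale. It moves only at close encounters, so it has size $O(n^{1/4})$.

The proof uses no environment seen from the particle, transfer operators, martingale approximation, local limit theorem or excursion estimates. It treats all dimensions at once. Beyond elementary facts on weak convergence, its only inputs are the strong law, Donsker's theorem and Doob's $L^2$ inequality. To my knowledge, statement (c) under (D) and (N) alone is also new. The interacting environments of [DKL, BV] are not treated here.

**Borrowed ideas.** Regeneration through refresh coins is from [BZ]. Tracking a set of examined sites, padded with dummies so that its size is a Markov chain, comes from work on dynamical percolation [PSS, HS, AGSS]. The reduction of a quenched theorem to a two-walk variance bound is due to Bolthausen and Sznitman [BS]. Joint regeneration blocks are compared with those of independent walks in [RS2, BCDG]. Lemma 3 is the classical discrete Tanaka argument. Everything we need from these sources is proved below.

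Throughout, $C$ denotes a finite constant that depends only on the model. It suffices to prove convergence in $\mathcal C=C([0,1],\mathbb R^d)$ with the supremum norm, because $B^n(mu)=\sqrt m\,B^{mn}(u)$ for every integer $m\geq1$.

## 3. Two walkers with one clock

Decrease $\kappa$ if necessary so that $\kappa<1$. By (D), $K=\kappa\pi+(1-\kappa)\widetilde K$ for a Markov kernel $\widetilde K$. We generate each transition of each chain by tossing an independent coin. With probability $\kappa$ the site is *refreshed*, meaning that its next state is an independent sample from $\pi$. Otherwise it moves according to $\widetilde K$.

Take two disjoint copies of $\mathbb Z^d$ and an infinite list of *spare sites*. Put an independent stationary chain on every one of these sites. Run two walkers $X$ and $X'$, independently given the chains and coins. We consider the following starting positions.

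* Under $P_y$, for $y\in\mathbb Z^d$, both walkers are in the first copy, with $X_0=y$ and $X'_0=0$.
* Under $P_\infty$, they start at the origins of different copies.

Write
$$W_t=(X_t-X_0,\;X'_t-X'_0)\in\mathbb Z^d\times\mathbb Z^d .$$
For every $y\in\mathbb Z^d\cup\{\infty\}$, each of the two components of $W$ has the annealed law under $P_y$. Under $P_\infty$ the components are independent.

Define finite sets $D_t$ of *marked* sites, starting from $D_0=\varnothing$, as follows.

1. Add the sites $X_t$ and $X'_t$ to $D_t$. If this adds fewer than two new sites, make up the difference with the first unmarked spare sites. Call the result $D_t^+$. Thus $|D_t^+|=|D_t|+2$.
2. Let $D_{t+1}$ consist of the sites of $D_t^+$ that are not refreshed in the transition from time $t$ to time $t+1$.

Let $\mathcal H_t=\sigma(X_r,X'_r,D_r:r\le t)$.

**Lemma 1.** *Given $\mathcal H_t$, the states at time $t$ of the sites outside $D_t$ are i.i.d. with law $\pi$, and are independent of the states at time $t$ of the sites in $D_t$.*

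*Proof.* This holds at $t=0$. Assume it at time $t$ and condition on $\mathcal H_t$, which fixes $D_t^+$. The two steps and the set $D_{t+1}$ are determined by the walkers' own randomness and by the states and coins in $D_t^+$. Hence the sites outside $D_t^+$ have i.i.d. states of law $\pi K=\pi$ at time $t+1$, independently of the steps and of the coins and new states in $D_t^+$. The remaining unmarked sites are those of $D_t^+\setminus D_{t+1}$. Each of them has just received an independent sample from $\pi$. ∎

Let
$$T=\min\{t\ge1:D_t=\varnothing\}.$$
By Lemma 1, given $\mathcal H_m$ and on $\{T=m\}$, all states at time $m$ are i.i.d. with law $\pi$, and no site is marked. So, given $\mathcal H_T$, **the construction restarts at time $T$** from the walkers' current positions.

The event $\{T=1\}$ says that the two sites of $D_0^+$ are refreshed at once. Therefore
$$\{T=1\}\text{ has probability }\kappa^2\text{ and is independent of }W_1. \tag{1}$$

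Call $(T;W_1,\dots,W_T)$ a *block* of length $T$, and let $Q_y$ be its law under $P_y$.

**Lemma 2.**

*(i) The law of $T$ is the same for all $y\in\mathbb Z^d\cup\{\infty\}$, and it has an exponential tail.*

*(ii) If $|y|>2Rm$, then $Q_y(\,\cdot\mid T=m)=Q_\infty(\,\cdot\mid T=m)$.*

*(iii) There is $v\in\mathbb R^d$ such that $E_yW_T=(v,v)\,ET$ for all $y\in\mathbb Z^d\cup\{\infty\}$.*

*Proof.* (i) Let $N_t=|D_t|$. Given $\mathcal H_t$, the variable $N_{t+1}$ is binomial with parameters $N_t+2$ and $1-\kappa$. So $N$ is a Markov chain whose law does not depend on $y$, and $T$ is its return time to $0$.

For the tail, put $A=2\kappa^{-2-4/\kappa}$, $h(0)=0$, and $h(n)=n+A$ for $n\ge1$. For $n\ge1$,
$$E[h(N_{t+1})\mid N_t=n]-h(n)\le-\kappa n+2-A\kappa^{n+2}\le-\frac{\kappa n}2\le-\frac{\kappa\,h(n)}{2(1+A)} .$$
The middle inequality holds because $A\kappa^{n+2}\ge2$ when $n\le4/\kappa$, and $\kappa n/2\ge 2$ otherwise. With $\rho=1-\kappa/(2+2A)$, iteration gives
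$$P(T>t)\le E[h(N_t);T>t]\le(2+A)\rho^{t-1},\qquad t\ge1 .$$

(ii) Up to time $m$, the construction uses only the spare sites and the two balls of radius $Rm$ around the starting sites. If $|y|>2Rm$, these balls are disjoint, as they are under $P_\infty$. Identifying corresponding balls by translation shows that $(W_t,N_t)_{t\le m}$ has the same law under $P_y$ and $P_\infty$.

(iii) Let $\mu(n)=(\mathbb EX_n,\mathbb EX_n)$. Each walker has the annealed law, so $E_yW_n=\mu(n)$ whatever the starting positions. Restarting at $T$ therefore gives
$$\mu(n)=E_yW_{T\wedge n}+E_y\,\mu\big((n-T)^+\big). \tag{2}$$
By (i), the last term does not depend on $y$. Hence $E_yW_{T\wedge n}$ does not depend on $y$, and its two components are equal. Since $|W_{T\wedge n}|\le2RT$, we may let $n\to\infty$ by dominated convergence. ∎

Let $0=T_0<T_1<\cdots$ be the times at which $D_t=\varnothing$. They cut $W$ into blocks, with i.i.d. lengths $L_k=T_k-T_{k-1}$. The restart property and translation invariance give the following description.

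* Under $P_\infty$, the blocks are i.i.d. with law $Q_\infty$.
* Under $P_0$, given the first $k$ blocks, the next block has law $Q_{Y_k}$, where $Y_k=X_{T_k}-X'_{T_k}$.

## 4. Proof of (a) and (b)

Work under $P_\infty$, where $X$ has the annealed law. By Lemma 2, $S_k=X_{T_k}-vT_k$ is a random walk with i.i.d., centred, square-integrable increments. Put
$$\Sigma=\operatorname{Cov}(S_1)/ET,\qquad k(t)=\max\{k:T_k\le t\}.$$
Since $|v|\le R$ and $k(t)\le t$,
$$\sup_{t\le n}\big|X_t-vt-S_{k(t)}\big|\le2R\max_{k\le n+1}L_k=o(\sqrt n)\quad\text{a.s.} \tag{3}$$
The last step follows from $ET^2<\infty$ and the Borel–Cantelli lemma.

The strong law for $S_k$, together with (3), proves (a). The strong law for $T_k$ gives $k(nu)/n\to u/ET$ almost surely, uniformly in $u\in[0,1]$. Donsker's theorem for $S_k$, this time change, and (3) give the convergence in (b).

Finally, suppose $a^{\mathsf T}\Sigma a=0$ for some $a\neq0$. Then $a\cdot S_1=0$ almost surely. Restricting to $\{T=1\}$ and using (1), we get $a\cdot z=a\cdot v$ for all $z\in\operatorname{supp}\bar p$. So $\operatorname{supp}\bar p$ lies in an affine hyperplane. ∎

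## 5. Coupling with two independent walks

Assume (N) from now on. Choose $i$ such that, for a set of $s$ of positive $\pi$-measure, the $i$-th coordinate of a sample from $p_s$ is not constant. Let $Z_k=e_i\cdot Y_k$.

**Lemma 3.** *For all $j\in\mathbb Z$ and $n\ge1$,*
$$\sum_{k=0}^{n-1}P_0(Z_k=j)\le C\sqrt n .$$

*Proof.* By Lemma 2(iii), $Z$ is a martingale in the filtration of the blocks. It starts at $0$ and satisfies $|Z_k-Z_{k-1}|\le2RL_k$. Hence $E_0Z_n^2\le Cn$.

Under $P_0$, the first steps of the two walkers are conditionally independent samples from the same $p_s$, where $s$ has law $\pi$. Under $P_y$ with $y\ne0$, they are independent samples from $\bar p$. In each of these two cases their $i$-th coordinates differ with positive probability. By (1), there is therefore a constant $c>0$ such that, for all $k$,
$$E_0\big[\,|Z_{k+1}-Z_k|\;\big|\;\text{first }k\text{ blocks}\big]\ge c .$$

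Thus $|Z_k-j|$ is a submartingale whose conditional mean increment is at least $c$ on $\{Z_k=j\}$. Summing the increments gives
$$c\sum_{k=0}^{n-1}P_0(Z_k=j)\le E_0|Z_n-j|-|j|\le E_0|Z_n|\le C\sqrt n .\qquad∎$$

**Proposition 4.** *There is a coupling of a path $W$ distributed as under $P_0$ and a path $\widetilde W$ distributed as under $P_\infty$ such that, for all $n\ge1$,*
$$E\max_{t\le n}|W_t-\widetilde W_t|\le Cn^{1/4}.$$

*Proof.* Take i.i.d. blocks $\widetilde\beta_1,\widetilde\beta_2,\dots$ with law $Q_\infty$ and lengths $L_1,L_2,\dots$. Define blocks $\beta_k$ of the same lengths recursively. Let $Y_{k-1}$ be the separation produced by $\beta_1,\dots,\beta_{k-1}$, with $Y_0=0$.

* If $|Y_{k-1}|>2RL_k$, put $\beta_k=\widetilde\beta_k$.
* Otherwise, sample $\beta_k$ from $Q_{Y_{k-1}}(\,\cdot\mid T=L_k)$, using fresh randomness.

Let $\mathcal G_k=\sigma(\beta_l,\widetilde\beta_l:l\le k)$. Given $\mathcal G_{k-1}$, the block $\widetilde\beta_k$ has law $Q_\infty$, and by Lemma 2(i) and (ii) the block $\beta_k$ has law $Q_{Y_{k-1}}$. Concatenating each sequence therefore gives paths $W$ and $\widetilde W$ with the required laws. They share the block endpoints $T_k=L_1+\dots+L_k$.

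By Lemma 2(iii), $M_k=W_{T_k}-\widetilde W_{T_k}$ is a $(\mathcal G_k)$-martingale. Since $|Z_{k-1}|\le|Y_{k-1}|$, its increments satisfy
$$|M_k-M_{k-1}|\le4RL_k\,\mathbf 1\{|Z_{k-1}|\le2RL_k\}.$$
The length $L_k$ is independent of $Z_{k-1}$. Orthogonality of martingale increments and Lemma 3 give
$$
\begin{aligned}
E|M_n|^2&\le16R^2\sum_{j\in\mathbb Z}E\big[T^2;\,|j|\le2RT\big]\sum_{k=0}^{n-1}P_0(Z_k=j)\\
&\le C\sqrt n\;E\big[T^2(4RT+1)\big]\le C\sqrt n .
\end{aligned}
$$
Since $T_n\ge n$,
$$\max_{t\le n}|W_t-\widetilde W_t|\le\max_{k\le n}|M_k|+4R\max_{k\le n}L_k .$$
By Doob's inequality, $E\max_{k\le n}|M_k|\le2(E|M_n|^2)^{1/2}\le Cn^{1/4}$. By Jensen's inequality, $E\max_{k\le n}L_k\le(n\,ET^4)^{1/4}\le Cn^{1/4}$. ∎

## 6. Proof of (c)

Let $F:\mathcal C\to\mathbb R$ be bounded and Lipschitz, and let $B'^{\,n}$ be the rescaled path of $X'$. Under $P_0$ the two walks are independent given $\omega$. Under $P_\infty$ they are independent annealed walks. Proposition 4 therefore gives
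$$
\begin{aligned}
\operatorname{Var}\big(E^\omega F(B^n)\big)&=E_0\big[F(B^n)F(B'^{\,n})\big]-E_\infty\big[F(B^n)F(B'^{\,n})\big]\\
&\le 2\|F\|_\infty\operatorname{Lip}(F)\,n^{-1/2}\,E\max_{t\le n}|W_t-\widetilde W_t|\\
&\le C\|F\|_\infty\operatorname{Lip}(F)\,n^{-1/4}.
\end{aligned}
$$
This is summable along $n_j=j^5$. Let $B$ be Brownian motion with covariance $\Sigma$. By Chebyshev's inequality, the Borel–Cantelli lemma and (b),
$$E^\omega F(B^{n_j})\longrightarrow EF(B)\qquad\text{for almost every }\omega. \tag{4}$$

Apply (4) simultaneously to the countably many functions
$$F(f)=1\wedge\max_{l\le m}\,m\,\big(r_l-\|f-g_l\|\big)^+ ,$$
where $m\ge1$, the $r_l$ are positive rationals, and the $g_l$ belong to a fixed countable dense subset of $\mathcal C$. The indicator of any nonempty open set is an increasing limit of such functions. By the portmanteau theorem, for almost every $\omega$, the paths $B^{n_j}$ converge in law to $B$ under $P^\omega$.

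Fix such an $\omega$. For $n_{j-1}<n\le n_j$, put $r=n/n_j$. Then $r\to1$ as $n\to\infty$, and
$$B^n(u)=r^{-1/2}B^{n_j}(ru),\qquad u\in[0,1].$$
The map $(r,f)\mapsto r^{-1/2}f(r\,\cdot)$ is continuous from $(0,1]\times\mathcal C$ to $\mathcal C$. Hence the whole sequence $B^n$ converges in law to $B$ under $P^\omega$. ∎

## References

[AGSS] S. Andres, N. Gantert, D. Schmid, P. Sousi, *Biased random walk on dynamical percolation*, arXiv:2301.05208.

[BCDG] M. Birkner, J. Černý, A. Depperschmidt, N. Gantert, *Directed random walk on the backbone of an oriented percolation cluster*, Electron. J. Probab. 18 (2013); arXiv:1204.2951.

[BMP] C. Boldrighini, R. A. Minlos, A. Pellegrinotti, *Random walk in a fluctuating random environment with Markov evolution*, in: On Dobrushin's Way, Amer. Math. Soc. Transl. Ser. 2, 198 (2000), 13–35.

[BS] E. Bolthausen, A.-S. Sznitman, *On the static and dynamic points of view for certain random walks in random environment*, Methods Appl. Anal. 9 (2002), 345–375.

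[BV] S. A. Bethuelsen, F. Völlering, *Absolute continuity and weak uniform mixing of random walk in dynamic random environment*, Electron. J. Probab. 21 (2016), no. 71.

[BZ] A. Bandyopadhyay, O. Zeitouni, *Random walk in dynamic Markovian random environment*, ALEA 1 (2006), 205–224.

[CS] E. Couillard, C. Scali, *The constant speed random walk on dynamical conductances*, arXiv:2610.04598.

[DKL] D. Dolgopyat, G. Keller, C. Liverani, *Random walk in Markovian environment*, Ann. Probab. 36 (2008), 1676–1710.

[DL] D. Dolgopyat, C. Liverani, *Non-perturbative approach to random walk in Markovian environment*, Electron. Commun. Probab. 14 (2009), 245–251.

[HS] J. Hermon, P. Sousi, *A comparison principle for random walk on dynamical percolation*, arXiv:1902.02770.

[PSS] Y. Peres, A. Stauffer, J. E. Steif, *Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times*, arXiv:1308.6193.

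[RS1] F. Rassoul-Agha, T. Seppäläinen, *An almost sure invariance principle for random walks in a space-time random environment*, Probab. Theory Related Fields 133 (2005), 299–314.

[RS2] F. Rassoul-Agha, T. Seppäläinen, *Almost sure functional central limit theorem for ballistic random walk in random environment*, arXiv:0705.4116.
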